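\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Ex}{\mathbb E}

\title{Cover Cost and the Wiener Index of a Tree: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Wagner showed that the hitting times and the distances from any one vertex of a tree add up to twice its Wiener index. We prove this in a few lines from one observation: a step of the random walk from $x$ changes the distances to all vertices other than $x$ by the same expected amount. No electrical theory, induction or counting of subtrees is needed.

The same argument yields their formulas for general graphs, and a version of the tree identity that holds in every connected graph.
\end{abstract}

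\section{Introduction and Statement of Results}

Let $G$ be a connected graph with $n$ vertices and $m$ edges. The \emph{hitting time} $H_{vw}$ is the mean time at which a simple random walk started at $v$ first visits $w$. The \emph{cover cost} \cite{cc} and the \emph{centrality} of a vertex $v$, and the \emph{Wiener index} of $G$, are
\[
CC(v):=\sum_w H_{vw},\qquad D(v):=\sum_w d(v,w),\qquad W(G):=\frac12\sum_w D(w),
\]
where $d$ denotes distance and the sums run over all vertices. The purpose of this note is to give a simpler proof of the following theorem of Georgakopoulos and Wagner.

\begin{theo}[{\cite[Theorem 1]{GW}}]\label{main}
If $v$ is any vertex of a tree $T$, then $\sum_w\bigl(H_{vw}+d(v,w)\bigr)=2W(T)$. In short,
\[
\boxed{CC(v)+D(v)=2W(T).}
\]
\end{theo}

The proof in \cite{GW} starts from Tetali's formula \cite{Tet}, which expresses hitting times through effective resistances. The vertex degrees are then removed from that formula by an edge-by-edge count. This leads to
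\begin{equation}\label{hit}
H_{vw}=D(w)-D(v)+(n-1)\,d(v,w),
\end{equation}
which is summed over $w$. The recent account in \cite{TPP} relies on the same two ingredients.

The shortest alternative we know of is assembled from classical facts. If deleting an edge $xy$ leaves components $A\ni x$ and $B\ni y$, then $H_{xy}=2|A|-1$; see \cite{Moon} and \cite[Section~5.3]{AF}. This is proved by induction, as in \cite{Rao}, or from the formula for mean return times. By the strong Markov property these times add up along paths. A double count then turns $CC(v)+D(v)$ into $2\sum|A||B|$, summed over the edges, and Wiener's double count \cite{Wie} identifies this with $2W(T)$.

Our proof needs neither Tetali's formula nor any of these facts. It uses only that exactly one edge at $x$ leads towards any given other vertex. When the walk takes a step from $x$, the $n-1$ other vertices therefore all recede by the same expected amount, while $x$ itself recedes by $1$. The $n-1$ equal contributions can be cancelled without being evaluated, and \eqref{hit} is what remains.

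The ingredients are old. Reading off a hitting time from a function of constant drift is a textbook method. In matrix form, our observation is the relation between the Laplacian and the distance matrix of a tree that underlies the formula of Graham and Lov\'asz \cite{GL} for the inverse of the latter, and Bapat \cite{BapTree} has related that matrix to hitting times. Formula \eqref{hit} and its summation appear in \cite{GW}. What we add is the direct passage from the observation to \eqref{hit}.

The companion result on the \emph{reverse cover cost} $RC(v):=\sum_w H_{wv}$ comes with it.

\begin{theo}[{\cite[Theorem 2]{GW}}]\label{rev}
Every vertex $v$ of a tree $T$ on $n$ vertices satisfies
\[
RC(v)+(2n-1)\,CC(v)=4(n-1)W(T).
\]
\end{theo}

For general graphs, distance is replaced by the effective resistance $r$. Following \cite{GW}, put
\begin{gather*}
R(v):=\sum_w r(v,w),\qquad R_\pi(v):=\sum_w\deg(w)\,r(v,w),\\
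CC_\pi(v):=\sum_w\deg(w)H_{vw},\qquad RC_\pi(v):=\sum_w\deg(w)H_{wv},\\
K(G):=\frac12\sum_w R(w),\qquad K_\pi(G):=\frac12\sum_w R_\pi(w),\qquad
K_{\pi^2}(G):=\frac12\sum_w\deg(w)R_\pi(w).
\end{gather*}
Here $K(G)$ is the \emph{Kirchhoff index} \cite{KR}.

\begin{theo}[{\cite[Theorem 4]{GW}}]\label{all}
If $v$ is any vertex of a connected graph $G$, then
\begin{align*}
CC(v)&=mR(v)-\tfrac n2R_\pi(v)+K_\pi(G), & CC_\pi(v)&=K_{\pi^2}(G),\\
RC(v)&=mR(v)+\tfrac n2R_\pi(v)-K_\pi(G), & RC_\pi(v)&=2mR_\pi(v)-K_{\pi^2}(G).
\end{align*}
\end{theo}

In this setting our argument amounts to a short proof of Tetali's formula from a standard Laplacian identity, followed by the summation of \cite{GW}. It also shows what becomes of Theorem~\ref{main} when there are cycles. Let a step along an edge $xy$ cost $r(x,y)$, and let $C_{vw}$ be the expected total cost of the walk from $v$ up to its first visit to $w$. (Walks with edge costs are studied in \cite{CRRST}.)

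\begin{theo}\label{cost}
If $v$ is any vertex of a connected graph $G$, then $\sum_w\bigl(C_{vw}+r(v,w)\bigr)=2K(G)$.
\end{theo}

The complete proof of Theorem~\ref{main} consists of Lemma~\ref{tel} and the first two paragraphs of Section~\ref{trees}. Section~\ref{pairs} adds an independent argument that computes no individual hitting time and shows where each term of the Wiener index comes from.

\section{Preliminaries}

Graphs are finite, simple and connected. We assume $n\ge2$, since all sums vanish for $n=1$. We write $X_0=v,X_1,\dots$ for the random walk from $v$, and $\tau_w$ for the first time $t\geq 0$ with $X_t=w$. Its mean $H_{vw}$ is finite, because from any vertex the walk reaches $w$ within $n$ steps with probability at least $n^{-n}$.

The \emph{drift} of a function $f\colon V(G)\to\mathbb R$ at $x$ is its expected change in one step from $x$:
\[
\Delta f(x):=\frac1{\deg(x)}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).
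\]
It is linear in $f$. The following fact is standard.

\begin{lemma}\label{tel}
For every $f$ we have $f(w)-f(v)=\Ex\sum_{t<\tau_w}\Delta f(X_t)$. In particular, if $f$ has drift $1$ at every vertex other than $w$, then $H_{vw}=f(w)-f(v)$.
\end{lemma}

\begin{proof}
Write $f(w)-f(v)=\sum_{t\ge0}\mathbf 1_{t<\tau_w}\bigl(f(X_{t+1})-f(X_t)\bigr)$. Given $X_0,\dots,X_t$, the term with index $t$ has mean $\mathbf 1_{t<\tau_w}\Delta f(X_t)$. We may take expectations term by term, as $f$ is bounded and $\Ex\tau_w<\infty$.
\end{proof}

\section{Trees}\label{trees}

\begin{proof}[Proof of Theorem~\ref{main}]
For $u\ne x$, exactly one of the possible steps from $x$ decreases the distance to $u$ by $1$, and all the others increase it by $1$. So the $n-1$ functions $d(\cdot,u)$ with $u\neq x$ have the same drift at $x$. The function $d(\cdot,x)$ has drift $1$ at $x$.

Now fix $w$ and let
\[
f:=D-(n-1)\,d(\cdot,w)=\sum_u d(\cdot,u)-(n-1)\,d(\cdot,w).
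\]
At any $x\ne w$, the drifts of the $n-1$ summands with $u\ne x$ cancel against that of the last term, so $f$ has drift $1$. Hence $H_{vw}=f(w)-f(v)$, which is \eqref{hit}. Summing over $w$ gives
\[
CC(v)=2W(T)-nD(v)+(n-1)D(v)=2W(T)-D(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rev}]
By \eqref{hit} we have $H_{vw}+H_{wv}=2(n-1)d(v,w)$, so $RC(v)+CC(v)=2(n-1)D(v)$. Add $2(n-1)CC(v)$ to both sides and apply Theorem~\ref{main}.
\end{proof}

\subsection{The contribution of a pair of vertices}\label{pairs}

Georgakopoulos \cite[Section~3]{cc} splits the cover cost according to the number of visits to $u$ before $\tau_w$, which is geometric once $u$ has been reached. We modify this by counting only steps \emph{towards} $w$, and by treating $(u,w)$ together with $(w,u)$. This gives a form of Theorem~\ref{main} that holds along the walk itself.

For $u\neq w$, let $N(u,w)$ be the number of times $t<\tau_w$ at which the walk is at $u$ and steps towards $w$. Among the first $\tau_w$ steps, those towards $w$ outnumber those away from $w$ by $d(v,w)$. Thus $\tau_w+d(v,w)=2\sum_{u\ne w}N(u,w)$, and so
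\begin{equation}\label{path}
\sum_w\bigl(\tau_w+d(v,w)\bigr)=2\sum_{\{u,w\}}\bigl(N(u,w)+N(w,u)\bigr).
\end{equation}
We claim that $N(u,w)+N(w,u)$ is geometric with mean $d(u,w)$, whatever the starting vertex is. Taking expectations in \eqref{path} then gives Theorem~\ref{main} again.

Condition on the walk up to its first visit to $\{u,w\}$, and suppose this visit is to $u$. Then $N(w,u)=0$. Call a step from $u$ towards $w$ a success if the walk goes on to reach $w$ before returning to $u$. Excursions off the $u$--$w$ path end where they began, and at an inner vertex of the path the next move along it is equally likely to go either way. A fair $\pm1$ walk started at $1$ reaches $k$ before $0$ with probability $1/k$, so each trial succeeds with probability $1/d(u,w)$, independently of the past. As $N(u,w)$ counts the trials up to and including the first success, the claim follows.

\section{Results for all graphs}

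Let $L$ be the Laplacian matrix of $G$, so that $(Lf)(x)=-\deg(x)\Delta f(x)$. Its Moore--Penrose inverse $\Gamma$ is symmetric and satisfies $(L\Gamma)_{xu}=\mathbf 1_{x=u}-1/n$. By definition, $r(y,u)=\varphi(y)-\varphi(u)$ for any potential $\varphi$ with $L\varphi=e_y-e_u$, where $e_y$ is the indicator vector of $y$. The choice $\varphi=\Gamma(e_y-e_u)$ gives the familiar expression \cite{KR}
\[
r(y,u)=\Gamma_{yy}-2\Gamma_{yu}+\Gamma_{uu}.
\]
It follows that resistances share the property of tree distances used above; for the matrix form of this fact see \cite{BapRes}.

\begin{lemma}\label{res}
The functions $r(\cdot,u)$ with $u\ne x$ have the same drift at $x$. The drift of $r(\cdot,x)$ at $x$ exceeds it by $2/\deg(x)$.
\end{lemma}

\begin{proof}
Regard the three terms of $r(y,u)$ as functions of $y$. The first does not involve $u$, and the third is constant. The second has drift $2(L\Gamma)_{xu}/\deg(x)=2(\mathbf 1_{x=u}-1/n)/\deg(x)$ at $x$.
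\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Fix $w$ and let
\[
f:=\frac12R_\pi-m\,r(\cdot,w)=\frac12\sum_u\deg(u)\bigl(r(\cdot,u)-r(\cdot,w)\bigr).
\]
By Lemma~\ref{res}, at any $x\ne w$ only the term $u=x$ contributes to the drift of $f$, and it contributes $1$. Lemma~\ref{tel} now gives Tetali's formula
\begin{equation}\label{tet}
H_{vw}=m\,r(v,w)+\tfrac12\bigl(R_\pi(w)-R_\pi(v)\bigr).
\end{equation}
Sum over $w$ with weights $1$, and then with weights $\deg(w)$:
\begin{align*}
CC(v)&=mR(v)+\bigl[K_\pi(G)-\tfrac n2R_\pi(v)\bigr],\\
CC_\pi(v)&=mR_\pi(v)+\bigl[K_{\pi^2}(G)-mR_\pi(v)\bigr].
\end{align*}
Exchanging $v$ and $w$ in \eqref{tet} only changes the sign of its last term. So $RC(v)$ and $RC_\pi(v)$ are given by the same expressions with the square brackets subtracted.
\end{proof}

\begin{rem}
In a tree, where $r=d$, formulas \eqref{hit} and \eqref{tet} give
\[
H_{xy}-H_{yx}=2\bigl(D(y)-D(x)\bigr)=R_\pi(y)-R_\pi(x).
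\]
Together with Theorems~\ref{main}--\ref{all}, this shows that $D$, $R_\pi$, $RC$, $RC_\pi$ and $-CC$ induce the same preorder on the vertices, in which $x$ precedes $y$ exactly when $H_{yx}\le H_{xy}$. This is \cite[Theorem~3]{GW}.
\end{rem}

\section{Theorem~\ref{main} for non-trees}

Theorem~\ref{main} can fail in the presence of cycles: on the $4$-cycle, $CC(v)+D(v)=14$ while $2W=16$. Its proof, however, carries over with $r$ in place of $d$.

\begin{proof}[Proof of Theorem~\ref{cost}]
Fix $w$ and let $f:=R-(n-1)\,r(\cdot,w)$. By Lemma~\ref{res}, the drift of $f$ at any $x\ne w$ equals that of $r(\cdot,x)$. This is $\frac1{\deg(x)}\sum_{y\sim x}r(x,y)$, the expected cost of a step from $x$. Therefore, by Lemma~\ref{tel},
\[
C_{vw}=\Ex\sum_{t<\tau_w}\Delta f(X_t)=R(w)-R(v)+(n-1)\,r(v,w).
\]
Summing over $w$ gives $\sum_wC_{vw}=2K(G)-R(v)$.
\end{proof}

In a tree every step costs $1$ and $K(T)=W(T)$, so Theorem~\ref{cost} contains Theorem~\ref{main}.

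\begin{thebibliography}{CRRST96}

\bibitem[AF02]{AF} D.~Aldous and J.~A.~Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.

\bibitem[Bap04]{BapRes} R.~B.~Bapat, Resistance matrix of a weighted graph, \emph{MATCH Commun. Math. Comput. Chem.} 50 (2004), 73--82.

\bibitem[Bap11]{BapTree} R.~B.~Bapat, On the first passage time of a simple random walk on a tree, \emph{Statist. Probab. Lett.} 81 (2011), 1552--1558.

\bibitem[CRRST96]{CRRST} A.~K.~Chandra, P.~Raghavan, W.~L.~Ruzzo, R.~Smolensky and P.~Tiwari, The electrical resistance of a graph captures its commute and cover times, \emph{Comput. Complexity} 6 (1996), 312--340.

\bibitem[Geo12]{cc} A.~Georgakopoulos, A tractable variant of cover time, arXiv:1206.6605.

\bibitem[GL78]{GL} R.~L.~Graham and L.~Lov\'asz, Distance matrix polynomials of trees, \emph{Adv. Math.} 29 (1978), 60--88.

\bibitem[GW17]{GW} A.~Georgakopoulos and S.~Wagner, Hitting times, cover cost, and the Wiener index of a tree, \emph{J. Graph Theory} 84 (2017), 311--326; arXiv:1302.3212.

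\bibitem[KR93]{KR} D.~J.~Klein and M.~Randi\'c, Resistance distance, \emph{J. Math. Chem.} 12 (1993), 81--95.

\bibitem[Moo73]{Moon} J.~W.~Moon, Random walks on random trees, \emph{J. Austral. Math. Soc.} 15 (1973), 42--53.

\bibitem[Rao12]{Rao} S.~Rao, Finding hitting times in various graphs, arXiv:1208.2171.

\bibitem[Tet91]{Tet} P.~Tetali, Random walks and the effective resistance of networks, \emph{J. Theoret. Probab.} 4 (1991), 101--109.

\bibitem[TPP26]{TPP} S.~Tamura, J.~L.~Palacios and A.~Petojevi\'c, The hitting time asymmetry index of graphs, arXiv:2612.03860.

\bibitem[Wie47]{Wie} H.~Wiener, Structural determination of paraffin boiling points, \emph{J. Amer. Chem. Soc.} 69 (1947), 17--20.

\end{thebibliography}

\end{document}
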